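\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\F}{\mathscr F}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\mathrm d}
\newcommand{\bn}{\mathbf n}\newcommand{\bb}{\mathbf b}\newcommand{\bo}{\mathbf 0}
\newcommand{\ip}[2]{\langle #1,#2\rangle_z}
\DeclareMathOperator{\arccosh}{arccosh}

\title{\bf Gradient Estimate and Harnack Inequality for Poisson--Dirichlet Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient estimate $|\nabla P_tf|\le C\e^{-ct}P_t|\nabla f|$ and the dimension-free Harnack inequality are proved for the two-parameter infinitely-many-neutral-alleles diffusion, for all $0<\alpha<1$ and $\theta>-\alpha$, although its Bakry--\'Emery curvature is unbounded below. For the Ethier--Kurtz model $\alpha=0$ both inequalities are shown to fail, and substitutes with a logarithmic correction of the exact order are given. For $\alpha>0$ we deduce heat kernel bounds of the correct order, a log-Sobolev inequality whose constant has the correct order in $\theta$, and the short time limit of $t\log p_t(x,y)$ at every pair of points. This limit differs from Varadhan's formula exactly when both points carry dust. The main tool is a derivative formula based on the lines of descent of the process.
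\end{abstract}

\section{Introduction}

The Poisson--Dirichlet distribution is the equilibrium law of the ranked allele frequencies in a large neutral population, and its two-parameter extension is a basic prior in Bayesian statistics. Let $0\le\alpha<1$ and $\theta>-\alpha$, and let $V_n$, $n\ge1$, be independent with laws ${\rm Beta}(1-\alpha,\theta+n\alpha)$. The sequence $V_n\prod_{i<n}(1-V_i)$ has the GEM distribution. Its decreasing rearrangement has the Poisson--Dirichlet distribution $\mu={\rm PD}(\alpha,\theta)$ on the simplex
$$\bar\Delta:=\Big\{x=(x_i)_{i\ge1}:\ x_1\ge x_2\ge\cdots\ge0,\ \sum_{i\ge1}x_i\le1\Big\},$$
which is compact in the product topology. We call $x_0:=1-\sum_{i\ge1}x_i$ the \emph{dust} of $x$. The set $\Delta:=\{x_0=0\}$ has full $\mu$-measure.

Let $\F$ be the algebra generated by $1$ and $\varphi_m(x):=\sum_{i\ge1}x_i^m$, $m\ge2$. It is dense in $C(\bar\Delta)$. For $f\in\F$ put
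$$Lf=\frac12\sum_{i,j\ge1}x_i(\delta_{ij}-x_j)\partial_i\partial_jf-\frac12\sum_{i\ge1}(\theta x_i+\alpha)\partial_if$$
on $\Delta$, and extend $Lf$ to $\bar\Delta$ by continuity. The closure of $L$ generates a Feller diffusion semigroup $P_t$, symmetric in $L^2(\mu)$. For $\alpha=0$ this is the infinitely-many-neutral-alleles model of Ethier and Kurtz \cite{EK}, and for $\alpha>0$ it is due to Petrov \cite{Pe}; see \cite{FS,FPRW,FS26} for later developments. With $\deg\varphi_m=m$, both $L$ and $P_t$ preserve the finite-dimensional space of elements of $\F$ of degree at most $n$. The spectral gap is $\lambda:=1+\theta$, and $L\varphi_2=1-\alpha-\lambda\varphi_2$. The square field and the associated spherical distance are
\begin{align*}
|\nabla f|^2&:=Lf^2-2fLf=\sum_{i\ge1}x_i(\partial_if)^2-\Big(\sum_{i\ge1}x_i\partial_if\Big)^2,\\
\rho(x,y)&:=2\arccos\sum_{i\ge0}\sqrt{x_iy_i}\ \in[0,\pi].
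\end{align*}

Wang's dimension-free Harnack inequality \cite{W97} is one of the few tools for heat kernel estimates that survive in infinite dimensions. Feng and Wang \cite{FW14} established it for the GEM processes of \cite{FW07}. Those processes are built from independent Wright--Fisher diffusions, so the problem reduces to dimension one, where a coupling is available when the parameters are not too small. The operator $L$ has no such product structure, and Proposition \ref{P3.2} below shows that it satisfies no curvature lower bound, for any $(\alpha,\theta)$. The known estimates for $P_t$ come instead from series expansions of its density $p_t(x,y)$ with respect to $\mu$. Feng, Sun, Wang and Xu \cite{FSWX} obtained a uniform upper bound of the order $\exp[ct^{-1}\log^2t^{-1}]$ for small $t$, and from it a super log-Sobolev inequality. Zhou \cite{Z} proved uniform ergodicity. To our knowledge, no gradient estimate of Bakry--\'Emery type and no Harnack inequality with a cost in $\rho$ was known for $P_t$.

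We show that both hold if and only if $\alpha>0$. For $\alpha>0$, let
$$A:=\frac2{1-\alpha}+\max\Big\{\frac1\alpha,\frac2{\theta+\alpha}\Big\},\qquad h(t):=\frac{4A^2\lambda}{\e^{\lambda t/4}-1}\le\frac{16A^2}t,\quad t>0.$$
Note that $A\le\frac2{\alpha(1-\alpha)}$ for all $\theta\ge0$.

\begin{thm}\label{T1.1} Let $0<\alpha<1$ and $\theta>-\alpha$. Then, everywhere on $\bar\Delta$,
\begin{equation}\label{G}
|\nabla P_tf|\le A\min\big\{1,4\e^{-\lambda t/8}\big\}\,P_t|\nabla f|,\qquad f\in\F,\ t>0.
\end{equation}
Moreover, for any $p>1$ and any bounded measurable $f\ge0$,
\begin{equation}\label{H}
(P_tf(x))^p\le(P_tf^p(y))\exp\Big[\frac{p\,h(t)\rho(x,y)^2}{2(p-1)}\Big],\qquad x,y\in\bar\Delta,\ t>0.
\end{equation}
\end{thm}

\begin{cor}\label{C1.2} Let $0<\alpha<1$ and $\theta>-\alpha$.
\begin{enumerate}
\item[$(1)$] For all $t>0$ and $x,y,z\in\bar\Delta$,
\begin{gather}
\exp\Big[-\frac12h(t/2)\rho(x,y)^2\Big]\le p_t(x,y)\le\exp\big[\pi^2h(t/2)\big],\label{HK}\\
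|\log p_t(x,z)-\log p_t(y,z)|\le6h(t/4)\rho(x,y).\label{LIP}
\end{gather}
\item[$(2)$] If $\nu=\mu$, or $\nu=P_t(x,\cdot)$ for some $t>0$ and $x\in\bar\Delta$, then
\begin{equation}\label{LS}
\nu(f^2\log f^2)\le\frac{128A^2}{1+\theta}\,\nu(|\nabla f|^2),\qquad f\in\F,\ \nu(f^2)=1.
\end{equation}
For $\nu=\mu$, no constant smaller than $\frac1{1+\theta}$ is admissible.
\item[$(3)$] For all $r>0$ and $f\in\F$ with $\mu(f^2)=1$,
$$\mu(f^2\log f^2)\le r\mu(|\nabla f|^2)+\pi^2h(r).$$
\end{enumerate}
\end{cor}

The estimate \eqref{LIP} allows us to find the short time behaviour of the heat kernel at all points. Define
$$\Lambda(r):=\begin{cases}-2\arccos^2r,&0\le r\le1,\\ 2\arccosh^2r,&r\ge1.\end{cases}$$

\begin{thm}\label{T1.3} Let $0<\alpha<1$ and $\theta>-\alpha$. For all $x,y\in\bar\Delta$,
\begin{equation}\label{V}
\lim_{t\downarrow0}t\log p_t(x,y)=\Lambda\Big(\sum_{i\ge1}\sqrt{x_iy_i}+\sqrt{x_0y_0/\alpha}\Big).
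\end{equation}
In particular, the limit equals $-\rho(x,y)^2/2$ if and only if $x_0y_0=0$.
\end{thm}

Finally, we determine what remains true in the one-parameter model.

\begin{thm}\label{T1.4} Let $\alpha=0$ and $\theta>0$. There are constants $c_1,c_2>0$, depending only on $\theta$, with the following properties.
\begin{enumerate}
\item[$(1)$] For all $t>0$ and $f\in\F$,
\begin{equation}\label{G0}
|\nabla P_tf|^2\le c_1\log(2+t^{-1})\,P_t|\nabla f|^2.
\end{equation}
For all $t>0$, $x,y\in\bar\Delta$ and bounded measurable $f$ with $\inf f>0$,
\begin{equation}\label{H0}
P_t\log f(y)\le\log P_tf(x)+\frac{c_1\log(2+t^{-1})}t\rho(x,y)^2.
\end{equation}
\item[$(2)$] For every small $t>0$ there exist $x,y\in\bar\Delta$ and $f\in\F$ with $f\ge1$ such that
\begin{equation}\label{LOW}
P_t\log f(y)-\log P_tf(x)\ge c_2t^{-1}\log t^{-1}.
\end{equation}
Consequently, the logarithm in \eqref{G0} and \eqref{H0} cannot be replaced by $o(\log t^{-1})$ as $t\downarrow0$. Neither \eqref{G} nor, for any $p>1$, \eqref{H} holds with any finite constant in place of $A$.
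\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (1) An estimate $|\nabla P_tf|\le\e^{-Kt}P_t|\nabla f|$ would force a curvature lower bound, so the multiplicative constant in \eqref{G} cannot be removed. Estimates with such a constant go back to Driver and Melcher \cite{DM} and Li \cite{Li} on the Heisenberg group; see also \cite{BBBC}. We do not claim that the value of $A$ is optimal.

(2) Let $\bo=(0,0,\dots)$. By \eqref{V}, $t\log p_t(\bo,\bo)\to2\arccosh^2(\alpha^{-1/2})>0$, while $t\log p_t(\bo,(1,0,\dots))\to-\pi^2/2$. So the order $t^{-1}$ is exact on both sides of \eqref{HK}, and hence also in \eqref{H}. For $\alpha=0$, formula \eqref{MIX} below gives $p_t(\bo,\bo)\ge\e^{-n(n+\theta-1)t/2}\prod_{l<n}(1+l/\theta)$ for $n\ge2$. Taking $n\sim t^{-1}\log t^{-1}$ shows that the order $\exp[ct^{-1}\log^2t^{-1}]$ is attained in that case.

(3) For symmetric diffusions, Varadhan's formula is known in great generality in an integrated form, between sets of positive measure \cite{HR}. This form does not see points with dust, since they form a $\mu$-null set.

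\medskip
The proof of \eqref{G} uses the representation of $P_t$ as a mixture over lines of descent. Differentiating in the initial point adds one line. After an integration by parts, the square of the resulting weight is controlled by adding one line again. When the added line belongs to a new allele, the cost is at most $k/(\theta+(k-1)\alpha)$, where $k$ is the number of alleles with a surviving line. This ratio is bounded in $k$ exactly when $\alpha>0$.

Section 2 contains the derivative formulas and the estimates for their weights. Theorem \ref{T1.1} and Corollary \ref{C1.2} are proved in Section 3, and Theorems \ref{T1.3} and \ref{T1.4} in Section 4.

\section{Derivative formulas for the Poisson--Dirichlet diffusion processes}

Throughout this section $0\le\alpha<1$ and $\theta>-\alpha$. We write $(a)_n=a(a+1)\cdots(a+n-1)$.

\subsection{Transition density and lines of descent}

Given $x\in\bar\Delta$, let each element of $\{1,\dots,n\}$ independently receive the colour $i\ge0$ with probability $x_i$. Elements with the same colour $i\ge1$ form a block, and elements with colour $0$ are singletons. Let $q_\eta(x)$ be the probability of obtaining the set partition $\eta$. Then $q_\eta\in\F$. If $\eta$ has $k$ blocks, of sizes $n_1,\dots,n_k$, the Ewens--Pitman formula reads
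\begin{equation}\label{EP}
\mu(q_\eta)=\frac{\prod_{l=1}^{k-1}(\theta+l\alpha)}{(\theta+1)_{n-1}}\prod_{i=1}^k(1-\alpha)_{n_i-1}.
\end{equation}

Put $\lambda_1:=0$ and $\lambda_n:=n(n+\theta-1)/2$ for $n\ge2$. Let $N_t$ be the pure death process on $\{1,2,\dots\}$ with rates $\lambda_n$, started from infinity, and let $d_n(t):=\PP(N_t=n)>0$. It reaches $n$ at the time $T_n=\sum_{m>n}\xi_m/\lambda_m$, where the $\xi_m$ are independent standard exponential variables. We use the following form of the transition density, due to Zhou \cite{Z} (see also \cite{FSWX,GRSZ}, and \cite{EG} for the Fleming--Viot process):
\begin{equation}\label{MIX}
p_t(x,z)=\sum_{n\ge1}d_n(t)k_n(x,z),\qquad k_n(x,z):=\sum_{\eta}\frac{q_\eta(x)q_\eta(z)}{\mu(q_\eta)},
\end{equation}
where $\eta$ runs over the partitions of $\{1,\dots,n\}$. Our $d_1$ is the coefficient $d_0+d_1$ of \cite{Z}. Chernoff's bound for $T_{n-1}$ gives $\PP(N_t\ge n)\le\e^{Cn-\lambda_nt/2}$, while $k_n\le\e^{Cn\log n}$ by \eqref{EP}. So $N_t$ has all exponential moments, and $p_t$ is continuous, symmetric and at least $d_1(t)$.

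For the rest of the section, fix $t>0$ and a point $x=(x_1,\dots,x_d,0,\dots)\in\Delta$ with $x_d>0$. Such points are dense in $\bar\Delta$. For $v\in\R^d$ put $\|v\|_x^2:=\sum_{i\le d}v_i^2/x_i$. Then $\|x\|_x=1$, and
\begin{equation}\label{DUAL}
|\nabla g|(x)=\sup\Big\{\partial_vg(x):\ \sum_{i\le d}v_i=0,\ \|v\|_x\le1\Big\},\qquad g\in\F.
\end{equation}

For $\bn\in\Z_+^d\setminus\{0\}$, write $n=\sum_in_i$, $S=\{i:n_i\ge1\}$ and $k=\#S$. Let $m(\bn)$ be the value of \eqref{EP} for the block sizes $(n_i)_{i\in S}$. Define a probability measure on the pairs $(z,\sigma)$, with $z\in\Delta$ and $\sigma:S\to\N$ injective, by
$$\PP_\bn(\dd z,\sigma):=\frac1{m(\bn)}\prod_{i\in S}z_{\sigma(i)}^{n_i}\,\mu(\dd z).$$
Put $W_i:=z_{\sigma(i)}$ for $i\in S$, and $W_0:=1-\sum_{i\in S}W_i$. By Pitman's description of the posterior \cite[Corollary 20]{Pi}, under $\PP_\bn$ the vector $(W_c)_{c\in S\cup\{0\}}$ has the Dirichlet distribution with parameters
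$$\beta_i:=n_i-\alpha\quad(i\in S),\qquad\beta_0:=\theta+k\alpha,$$
whose sum is $n+\theta$. Moreover, the sequence $Y:=(z_j/W_0)_{j\notin\sigma(S)}$ is independent of $W$. Grouping the samples from $x$ by their colour counts, \eqref{MIX} becomes
\begin{equation}\label{MIX2}
P_tf(x)=\sum_{\bn}d_n(t)\binom n\bn x^\bn\,\E_\bn f(z).
\end{equation}

We call $\omega=(\bn,\sigma)$ a \emph{configuration}. It describes $n_i$ lines of descent from the allele $i$ of $x$ to the allele $\sigma(i)$ of $z$. Its weight is
$$w(\omega,z):=\frac{d_n(t)}{m(\bn)}\binom n\bn\prod_{i\in S}(x_iz_{\sigma(i)})^{n_i},\qquad\text{so that}\quad\sum_\omega w(\omega,z)=p_t(x,z),\quad z\in\Delta.$$
In this section and in the proof of \eqref{G0}, $\E$ denotes the expectation with respect to the probability measure $w(\omega,z)\mu(\dd z)$.

A pair $(i,j)$ with $i\le d$ is \emph{admissible} for $\omega$ if either $i\in S$ and $j=\sigma(i)$, or $i\notin S$ and $j\notin\sigma(S)$. In that case $\omega+(i,j)$ is the configuration with one more line from $i$ to $j$. Put $\hat\imath:=i$ if $i\in S$, and $\hat\imath:=0$ otherwise. By \eqref{EP}, $m(\bn+e_i)=m(\bn)\beta_{\hat\imath}/(n+\theta)$. Hence, for admissible $(i,j)$,
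\begin{equation}\label{ADD}
w(\omega+(i,j),z)=w(\omega,z)\frac{\kappa_n\,x_iz_j}{(n_i+1)\beta_{\hat\imath}},\qquad\kappa_n:=(n+1)(n+\theta)\frac{d_{n+1}(t)}{d_n(t)}.
\end{equation}
This identity plays the role of the Papangelou kernel of a Gibbs point process.

\subsection{Integration by parts}

For $z\in\Delta$ and bounded sequences $a,b$, write $\ip ab=\sum_jz_ja_jb_j$ and $\|a\|_z^2=\ip aa$. For $f\in\F$ let $(Df)_j:=\partial_jf(z)-\sum_lz_l\partial_lf(z)$. Then $\ip{Df}1=0$ and $\|Df\|_z=|\nabla f|(z)$. For $v\in\R^d$ define a sequence $U^v=U^v(\omega)$ by
$$U^v_j:=\frac{v_i}{\beta_i}\quad\text{if }j=\sigma(i),\qquad U^v_j:=\frac1{\beta_0}\sum_{i\notin S}v_i\quad\text{if }j\notin\sigma(S).$$

\begin{lem}\label{L2.1} Let $f\in\F$ and $\sum_iv_i=0$. Then
\begin{align}
\partial_vP_tf(x)&=\E\Big[\kappa_n\big(\ip{U^v}{Df}\ip{U^x}1-\ip{U^x}{Df}\ip{U^v}1\big)\Big],\label{D1}\\
\partial_vP_tf(x)&=\E\Big[\frac{\kappa_n}{n+\theta}\ip{U^v}{Df}\Big].\label{D2}
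\end{align}
\end{lem}

\begin{proof} (a) The terms with $n=1$ in \eqref{MIX2} add up to the constant $d_1(t)\mu(f)$. Since $\sum_nnd_n(t)<\infty$, we may differentiate the others term by term:
$$\partial_vP_tf(x)=\sum_{\bn}(n+1)d_{n+1}(t)\binom n\bn x^\bn\sum_iv_i\,\E_{\bn+e_i}f.$$
The definition of $\PP_\bn$ gives $\E_{\bn+e_i}f=(n+\theta)\beta_{\hat\imath}^{-1}\E_\bn[W_{\hat\imath}f]$. Also $\sum_iv_iW_{\hat\imath}/\beta_{\hat\imath}=\ip{U^v}1$. Therefore
\begin{equation}\label{D0}
\partial_vP_tf(x)=\E\big[\kappa_n\ip{U^v}1f\big].
\end{equation}
This expectation and those below converge absolutely, because $U^v$, $U^x$ and $Df$ are uniformly bounded and $\sum_nd_n(t)\kappa_n<\infty$.

(b) Fix $\bn$ and condition on $Y$. Then $f(z)=F(W)$, where $F(W):=f((W_i)_{i\in S},W_0Y)$ is a polynomial. Divide $\N$ into the classes $C_i=\{\sigma(i)\}$, $i\in S$, and $C_0=\N\setminus\sigma(S)$. For each $c\in S\cup\{0\}$ we have $W_c=\sum_{j\in C_c}z_j$ and $W_c\partial_cF=\sum_{j\in C_c}z_j\partial_jf$. Integration by parts for the Dirichlet distribution along $\partial_c-\partial_{c'}$ gives
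\begin{equation}\label{IBP}
\E_\bn\big[(\beta_{c'}W_c-\beta_cW_{c'})F\big]=\E_\bn\big[W_cW_{c'}(\partial_c-\partial_{c'})F\big].
\end{equation}
There are no boundary terms, since all $\beta_c$ are positive.

Let $a_c$ be the value of $U^v$ on $C_c$, so that $\sum_ca_c\beta_c=\sum_iv_i=0$. Let $B$ be a sequence equal to $b_c$ on $C_c$, where $\sum_cb_c\beta_c=1$. Multiplying \eqref{IBP} by $a_cb_{c'}$ and summing over $c,c'$, we get
$$\E_\bn\big[\ip{U^v}1f\big]=\E_\bn\big[\ip{U^v}{\partial f}\ip B1-\ip B{\partial f}\ip{U^v}1\big].$$
The right side does not change when $\partial f=(\partial_jf)_j$ is replaced by $Df$. The choices $B=U^x$ and $B\equiv(n+\theta)^{-1}$, combined with \eqref{D0}, give \eqref{D1} and \eqref{D2} respectively.
\end{proof}

\subsection{Estimates for the weights}

The next lemma is the key step. It holds for each fixed end point $z$, which is why we obtain $P_t|\nabla f|$ in \eqref{G} rather than $(P_t|\nabla f|^2)^{1/2}$.

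\begin{lem}\label{L2.2} Let $\alpha>0$. For all $v\in\R^d$ and $z\in\Delta$,
$$\sum_\omega w(\omega,z)\,\kappa_n\|U^v\|_z^2\le A\|v\|_x^2\,p_t(x,z).$$
\end{lem}

\begin{proof} We omit $z$ from $w$. Since $(\sum_{i\notin S}v_i)^2\le\|v\|_x^2\sum_{i\notin S}x_i$,
$$\|U^v\|_z^2\le\sum_{i\in S}\frac{v_i^2z_{\sigma(i)}}{\beta_i^2}+\|v\|_x^2\sum_{i\notin S}\sum_{j\notin\sigma(S)}\frac{x_iz_j}{\beta_0^2}.$$
For $i\in S$, \eqref{ADD} gives
$$w(\omega)\kappa_n\frac{v_i^2z_{\sigma(i)}}{\beta_i^2}=\frac{v_i^2}{x_i}\,\frac{n_i+1}{n_i-\alpha}\,w(\omega+(i,\sigma(i)))\le\frac2{1-\alpha}\,\frac{v_i^2}{x_i}\,w(\omega+(i,\sigma(i))).$$
For fixed $i$ the map $\omega\mapsto\omega+(i,\sigma(i))$ is injective. So these terms contribute at most $\frac2{1-\alpha}\|v\|_x^2p_t(x,z)$.

For $i\notin S$ and $j\notin\sigma(S)$, \eqref{ADD} gives
$$w(\omega)\kappa_n\frac{x_iz_j}{\beta_0^2}=\frac{w(\omega+(i,j))}{\theta+k\alpha}.$$
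The configuration $\omega+(i,j)$ involves $k+1$ alleles of $x$, and it arises in this way from at most $k+1$ triples $(\omega,i,j)$. The function $k\mapsto(k+1)/(\theta+k\alpha)$ is monotone on $[1,\infty)$, so it is bounded there by $\max\{\frac2{\theta+\alpha},\frac1\alpha\}$. Adding the two contributions proves the lemma.
\end{proof}

The following bounds are needed only for the exponential decay in \eqref{G} and for the case $\alpha=0$.

\begin{lem}\label{L2.3} Let $\bar\kappa(t):=\sup_{n\ge1}\kappa_n$. If $\lambda t\ge8$, then
\begin{equation}\label{K}
\bar\kappa(t)\le6\lambda(4\lambda+3)\e^{-\lambda t/4}.
\end{equation}
Moreover, $\bar\kappa(t)\le c(1+t^{-3})$ for all $t>0$, where $c$ depends only on $\theta$.
\end{lem}

\begin{proof} (a) The forward equation $d_n'=\lambda_{n+1}d_{n+1}-\lambda_nd_n$ shows that $\kappa_n=2\frac{\dd}{\dd t}\log(\e^{\lambda_nt}d_n(t))$. Also, $\e^{\lambda_nt}d_n(t)$ is the mean of $\e^{\lambda_nT_n}1_{\{T_n\le t\}}$. By exponential tilting, it is a constant multiple of the distribution function $G$ of $\sum_{j\ge1}\xi_j/\nu_j$, where
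$$\nu_j:=\lambda_{n+j}-\lambda_n\ge\tfrac12j(j+\theta)\ge\max\big\{\tfrac12j\lambda,\tfrac12j(j-1)\big\}.$$
A sum of independent exponential variables has a log-concave distribution function. Hence
\begin{equation}\label{K1}
\kappa_n=2(\log G)'(t)\le-\frac2s\log G(t-s),\qquad0<s<t.
\end{equation}
For an integer $J\ge1$, the sum $\sum_{j\le J}2\xi_j/(j\lambda)$ has the law of the maximum of $J$ independent exponential variables with rate $\lambda/2$. The remainder $R_J:=\sum_{j>J}\xi_j/\nu_j$ has mean at most $2/J$. Therefore
\begin{equation}\label{K2}
G(2u)\ge(1-\e^{-\lambda u/2})^J\,\PP(R_J\le u),\qquad u>0.
\end{equation}

(b) Let $\lambda t\ge8$, and take $J=\lceil4\lambda\rceil$, $s=1/\lambda$ and $2u=t-s$. Then $\varepsilon:=\e^{-\lambda u/2}=\e^{1/4-\lambda t/4}<\frac14$. We use $-\log(1-r)\le2r$ on $[0,\frac12]$. Since $\lambda/(2\nu_j)\le\frac12$ for $j>J$, the mean of $\e^{\lambda R_J/2}$ is at most $\e^{2\lambda/J}<2$, and so $\PP(R_J>u)\le2\varepsilon$. Now \eqref{K2} gives $-\log G(t-s)\le2(J+2)\varepsilon$, and \eqref{K} follows from \eqref{K1}.

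(c) Let $\lambda t<8$, and take $s=t/2$, $u=t/4$ and $J=\lceil4/u\rceil$. Then $\PP(R_J\le u)\ge\frac12$. Since $-\log(1-\e^{-r})\le1/r$, \eqref{K1} and \eqref{K2} give $\kappa_n\le\frac4t\big(\log2+\frac{8J}{\lambda t}\big)\le ct^{-3}$.
\end{proof}

\section{Proofs of Theorem \ref{T1.1} and Corollary \ref{C1.2}}

We first record how gradient estimates lead to Harnack inequalities. This is the interpolation argument of \cite{W97}, and of \cite{RW} for the logarithmic version. We give the details because the state space is not a manifold.

\begin{lem}\label{L3.1} Let $0\le\alpha<1$ and $t>0$. Let $c:(0,t]\to(0,\infty)$ be continuous with $\inf c>0$, and put $h:=(\int_0^tc(s)^{-2}\dd s)^{-1}$.
\begin{enumerate}
\item[$(1)$] Suppose that $|\nabla P_sf|^2\le c(s)^2P_s|\nabla f|^2$ for $s\in(0,t]$ and $f\in\F$. Then, for bounded measurable $f$ with $\inf f>0$,
\begin{equation}\label{LH}
P_t\log f(y)\le\log P_tf(x)+\tfrac12h\rho(x,y)^2,\qquad x,y\in\bar\Delta.
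\end{equation}
\item[$(2)$] Suppose that $|\nabla P_sf|\le c(s)P_s|\nabla f|$ for $s\in(0,t]$ and $f\in\F$. Then \eqref{H} holds at time $t$, with $h$ in place of $h(t)$.
\end{enumerate}
\end{lem}

\begin{proof} Write $\rho=\rho(x,y)$. Let $u(r)$, $r\in[0,1]$, be the great circle arc of constant speed $\rho/2$ from $(\sqrt{x_i})_{i\ge0}$ to $(\sqrt{y_i})_{i\ge0}$ in the unit sphere of $\ell^2$. Each $u(r)$ is a nonnegative combination of the end points, so $\gamma_r:=(u_i(r)^2)_{i\ge1}\in\bar\Delta$. For $g\in\F$, set $\partial_0g:=0$. Then $\frac{\dd}{\dd r}g(\gamma_r)=2\sum_{i\ge0}u_i\dot u_i\partial_ig$ and $\sum_{i\ge0}u_i\dot u_i=0$. The Cauchy--Schwarz inequality gives $|\frac{\dd}{\dd r}g(\gamma_r)|\le\rho|\nabla g|(\gamma_r)$.

By bounded approximation with respect to $P_t(x,\cdot)+P_t(y,\cdot)$, we may assume that $f\in\F$ and $f>0$. Put
$$g_s:=P_{t-s}f,\qquad\tau(s):=h\int_0^sc(r)^{-2}\dd r,\qquad b(s):=\rho\dot\tau(s)c(s),$$
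so that $\tau(t)=1$ and $\int_0^tb(s)^2\dd s=h\rho^2$. For a polynomial $Q$, the functions $Q(g_s)$ lie in one finite-dimensional $L$-invariant subspace of $\F$. So $\Phi(s):=(P_sQ(g_s))(\gamma_{\tau(s)})$ is Lipschitz, and
$$\Phi'(s)\ge\Big\{\tfrac12P_s\big(Q''(g_s)|\nabla g_s|^2\big)-\rho\dot\tau(s)|\nabla P_sQ(g_s)|\Big\}(\gamma_{\tau(s)}).$$
Insert the assumed gradient estimate and integrate over a subinterval of $[0,t]$. The resulting inequality involves only $Q$, $Q'$ and $Q''$ on $[\min f,\max f]$, so it extends to all $Q$ of class $C^2$ there.

In case (1), take $Q=-\log$. With $X^2=P_s(|\nabla g_s|^2/g_s^2)$, the integrand is $\frac12X^2-bX\ge-\frac12b^2$. This gives \eqref{LH}. In case (2), take $Q(r)=r^p$. The integrand is
$$P_s\Big(\frac{p(p-1)}2g_s^{p-2}|\nabla g_s|^2-pb\,g_s^{p-1}|\nabla g_s|\Big)\ge-\frac{pb^2}{2(p-1)}P_sg_s^p.$$
Gronwall's lemma gives $\Phi(0)\le\Phi(t)\exp[\frac{ph\rho^2}{2(p-1)}]$, which is the claim.
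\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}] (a) Both sides of \eqref{G} are continuous on $\bar\Delta$, because $P_tf\in\F$ and $P_t$ is Feller. So it suffices to consider points $x$ as in Section 2. Let $\sum_iv_i=0$ and $\|v\|_x\le1$.

The sequences $Df$ and $1$ are orthogonal for $\ip\cdot\cdot$, with norms $|\nabla f|(z)$ and $1$. The Cauchy--Schwarz inequality in $\R^2$ and Bessel's inequality give
$$\big|\ip{U^v}{Df}\ip{U^x}1-\ip{U^x}{Df}\ip{U^v}1\big|\le\|U^v\|_z\|U^x\|_z|\nabla f|(z).$$
By \eqref{D1} and Lemma \ref{L2.2}, applied to $v$ and to $x$,
\begin{align*}
|\partial_vP_tf(x)|&\le\int|\nabla f|(z)\Big(\sum_\omega w\kappa_n\|U^v\|_z^2\Big)^{1/2}\Big(\sum_\omega w\kappa_n\|U^x\|_z^2\Big)^{1/2}\mu(\dd z)\\
&\le A\int|\nabla f|(z)\,p_t(x,z)\,\mu(\dd z).
\end{align*}
By \eqref{DUAL}, this proves $|\nabla P_tf|\le AP_t|\nabla f|$. It also proves \eqref{G} for $\lambda t\le8$, since then $4\e^{-\lambda t/8}\ge1$.

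(b) Let $\lambda t\ge8$. Since $n+\theta\ge\lambda$, \eqref{D2} and Lemma \ref{L2.2} give
\begin{align*}
|\partial_vP_tf(x)|&\le\frac{\sqrt{\bar\kappa(t)}}\lambda\int|\nabla f|(z)\,p_t(x,z)^{1/2}\Big(\sum_\omega w\kappa_n\|U^v\|_z^2\Big)^{1/2}\mu(\dd z)\\
&\le\frac{\sqrt{A\bar\kappa(t)}}\lambda P_t|\nabla f|(x).
\end{align*}
From $\lambda>1-\alpha$ and $\frac1\alpha+\frac1{1-\alpha}\ge4$ we get $4+3/\lambda\le2A$. By \eqref{K}, the last constant is at most $\sqrt{12}A\e^{-\lambda t/8}$. This completes the proof of \eqref{G}.

(c) Apply Lemma \ref{L3.1}(2) with $c(s)=4A\e^{-\lambda s/8}$, for which $h=h(t)$. This gives \eqref{H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.2}] (a) Write $P=P_{t/2}$ and $h=h(t/2)$. By \eqref{G} and Lemma \ref{L3.1}(1), $P$ satisfies \eqref{LH}. Taking $f=p_{t/2}(y,\cdot)$ there, we get
$$0\le\mu(f\log f)\le\log p_t(x,y)+\tfrac12h\rho(x,y)^2,$$
which is the lower bound in \eqref{HK}. Next, take $p=2$ and $f=p_{t/2}(x,\cdot)$ in \eqref{H}, use $\rho\le\pi$, and integrate with respect to $\mu(\dd y)$. This gives $p_t(x,x)^2\le\e^{\pi^2h}p_t(x,x)$. The upper bound follows, since $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$.

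Now let $f=p_{t/2}(\cdot,z)$. By \eqref{HK}, $\ell:=\log(\max f/\min f)\le\frac32\pi^2h(t/4)$. Since $Pf^p\le\e^{(p-1)\ell}(Pf)^p$, \eqref{H} yields
$$\log p_t(x,z)-\log p_t(y,z)\le\inf_{p>1}\Big\{(p-1)\ell+\frac{h\rho(x,y)^2}{2(p-1)}\Big\}=\sqrt{2h\ell}\,\rho(x,y).$$
As $h\le h(t/4)$ and $\pi\sqrt3<6$, this proves \eqref{LIP}.

(b) We follow the semigroup argument of Bakry and \'Emery (see \cite{BGL}). Let $F=f^2+\varepsilon$ and $c(s)=4A\e^{-\lambda s/8}$. By \eqref{G} and the Cauchy--Schwarz inequality,
\begin{align*}
P_t(F\log F)-(P_tF)\log P_tF&=\frac12\int_0^tP_{t-s}\frac{|\nabla P_sF|^2}{P_sF}\,\dd s\\
&\le\frac12\Big(\int_0^\infty c(s)^2\dd s\Big)P_t\frac{|\nabla F|^2}F\le\frac{128A^2}\lambda P_t|\nabla f|^2.
\end{align*}
Letting $\varepsilon\downarrow0$ proves \eqref{LS} for $P_t(x,\cdot)$. By \eqref{HK}, $p_t\to1$ uniformly as $t\to\infty$, so \eqref{LS} also holds for $\mu$. A log-Sobolev inequality with constant $C$ implies $2{\rm Var}_\mu(f)\le C\mu(|\nabla f|^2)$. For $f=\varphi_2$ we have $\mu(|\nabla f|^2)=2\lambda{\rm Var}_\mu(f)$, whence $C\ge1/\lambda$.

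(c) By \eqref{HK}, $\|P_r\|_{L^2(\mu)\to L^\infty(\mu)}\le\e^{M(r)}$ with $M(r)=\pi^2h(r)/2$. According to \cite[Theorem 2.2.3]{Da}, such a bound implies $\mu(f^2\log|f|)\le r\mathscr E(f,f)+M(r)$ for $\mu(f^2)=1$, where $\mathscr E(f,f)=\frac12\mu(|\nabla f|^2)$ is the Dirichlet form. This is (3).
\end{proof}

We close the section by showing that Theorem \ref{T1.1} cannot be obtained from a curvature bound.

\begin{prp}\label{P3.2} Let $0\le\alpha<1$ and $\theta>-\alpha$. There is no $K\in\R$ such that
$$L|\nabla f|^2-2\langle\nabla f,\nabla Lf\rangle\ge K|\nabla f|^2,\qquad f\in\F,$$
where $\langle\nabla f,\nabla g\rangle$ is the polarization of $|\nabla f|^2$.
\end{prp}

\begin{proof} Put $a(s)=s(1-s)$, $b(s)=-(\theta s+\alpha)$ and $\mathscr L=\frac12(a\partial^2+b\partial)$. For $0<\varepsilon<\frac12$, choose a polynomial $\phi$ such that $\phi,\phi',\phi''$ vanish at $0$, $\phi',\phi'',\phi'''$ vanish at $1-\varepsilon$, and
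$$\phi'(\varepsilon)=1,\qquad\phi''(\varepsilon)=-\frac{a'(\varepsilon)}{2a(\varepsilon)}.$$
Let $f(x)=\sum_i\phi(x_i)\in\F$, so that $Lf=\sum_i(\mathscr L\phi)(x_i)$. At the point $(1-\varepsilon,\varepsilon,0,\dots)$ only the derivatives in $x_2$ contribute. Hence $|\nabla f|^2=a(\varepsilon)$ there, and the left side equals the value at $\varepsilon$ of
$$\mathscr L(a\phi'^2)-2a\phi'(\mathscr L\phi)'=a^2\phi''^2+aa'\phi'\phi''+\tfrac12(aa''+a'b-2ab')\phi'^2.$$
As $\varepsilon\downarrow0$ this tends to $-\frac14-\frac\alpha2$, while $a(\varepsilon)\to0$.
\end{proof}

\section{Proofs of Theorems \ref{T1.3} and \ref{T1.4}}

The next lemma is a form of the large deviation principle for the number of lines in Kingman's coalescent, compare \cite{DPS}. We give a direct proof that covers all $\theta>-1$.

\begin{lem}\label{L4.1} For every $r>0$, $\ \lim_{t\downarrow0}t\log\sum_nd_n(t)r^{2n}=\Lambda(r)$.
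\end{lem}

\begin{proof} Let $N_t^*$ be the death process on $\Z_+$ with rates $n^2/2$, started from infinity, and let $d_n^*(t)=\PP(N_t^*=n)$. Fix an integer $l\ge|\theta|$. Since $(n-2)^2\le2\lambda_n\le(n+l)^2$ for $n\ge2$, a comparison of hitting times gives $N_t^*-l\le N_t\le N_t^*+2$ in the stochastic order. So it suffices to prove the lemma for $d_n^*$.

The functions $\psi_n(\phi):=\frac{n!}{(1/2)_n}\cos^{2n}(\phi/2)$ satisfy $\frac12\psi_n''=\frac{n^2}2(\psi_{n-1}-\psi_n)$. Therefore the heat semigroup of the circle maps $\psi_m$ to the mean of $\psi_{N_t^*}$ for the process started from $m$. As $m\to\infty$, the probability measures $\psi_m\,\dd\phi/2\pi$ converge to the point mass at $0$. We obtain
$$\sum_{n\ge0}d_n^*(t)\frac{n!}{(1/2)_n}\cos^{2n}(\phi/2)=\sqrt{\frac{2\pi}t}\sum_{j\in\Z}\e^{-(\phi+2\pi j)^2/(2t)}.$$
Both sides are entire in $\phi$. Write $r=\cos(\phi/2)$, with $\phi\in[0,\pi)$ if $r\le1$ and $\phi$ purely imaginary if $r>1$. In both cases the term $j=0$ dominates as $t\downarrow0$, and $t$ times the logarithm of the right side tends to $-\phi^2/2=\Lambda(r)$. Since $1\le n!/(1/2)_n\le2n+1$ and $\Lambda$ is continuous, the lemma follows.
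\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}] (a) By \eqref{LIP}, $t\log p_t$ is Lipschitz for $\rho$ in each variable, uniformly in $t$. The right side of \eqref{V} is continuous for $\rho$. So it suffices to prove \eqref{V} on a $\rho$-dense set of pairs. We may therefore assume that, for some $d\ge1$, both $x_i$ and $y_i$ are positive for $0\le i\le d$ and zero for $i>d$. Put
$$c_0:=\sqrt{x_0y_0/\alpha},\qquad c_i:=\sqrt{x_iy_i}\quad(1\le i\le d),\qquad r:=\sum_{i=0}^dc_i>0.$$

(b) We write $X\approx X'$ if $(n+1)^{-C}\le X/X'\le(n+1)^C$ for a constant $C$ depending only on $x,y,\alpha,\theta$. We claim that $k_n(x,y)\approx r^{2n}$.

Only partitions $\eta$ with at most $d$ blocks of size at least $2$ contribute to $k_n(x,y)$. Let $b_1\ge\dots\ge b_d$ be the sizes of these blocks, completed by zeros, and let $b_0$ be the number of singletons. The number of partitions with a given $\bb=(b_0,\dots,b_d)$ is $\approx\binom n\bb$. By \eqref{EP} and Stirling's formula, $\mu(q_\eta)\approx\alpha^{b_0}/\binom n\bb$. Furthermore,
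$$\prod_{i=0}^dx_i^{b_i}\le q_\eta(x)\le(n+1)^dx_0^{-d}\prod_{i=0}^dx_i^{b_i}.$$
For the lower bound, give the colour $i$ to the block of size $b_i$ and the colour $0$ to the singletons. For the upper bound, note that the colours $1,\dots,d$ can be assigned to blocks in at most $(n+1)^d$ ways, that at most $d$ singletons receive one of them, and that $x_1\ge\dots\ge x_d$. The same bounds hold for $y$. There are at most $(n+1)^d$ vectors $\bb$, so
$$k_n(x,y)\approx\max_\bb\Big\{\binom n\bb\prod_{i=0}^dc_i^{b_i}\Big\}^2.$$
The maximum is over those $\bb$ for which $b_1,\dots,b_d$ are decreasing and different from $1$. The first restriction does not affect it, because $c_1\ge\dots\ge c_d$. The second affects it by at most a polynomial factor, because entries equal to $1$ can be moved to $b_0$. The claim now follows from the multinomial theorem.

(c) For $0<\varepsilon<r$ we thus have $C_\varepsilon^{-1}(r-\varepsilon)^{2n}\le k_n(x,y)\le C_\varepsilon(r+\varepsilon)^{2n}$ for all $n$. Then \eqref{MIX} and Lemma \ref{L4.1} give \eqref{V}. The last assertion holds because $\Lambda$ is strictly increasing and $-\rho(x,y)^2/2=\Lambda(\sum_{i\ge0}\sqrt{x_iy_i})$.
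\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.4}] (a) As before, it suffices to prove \eqref{G0} at points $x$ as in Section 2. Let $\sum_iv_i=0$, $\|v\|_x\le1$ and $0<\delta<1$. Formula \eqref{D2} reads
$$\partial_vP_tf(x)=\E\Big[\frac{\kappa_n}{n+\theta}\sum_{(i,j)\ \text{admissible}}\frac{v_iz_j}{\beta_{\hat\imath}}(Df)_j\Big]=I_1+I_2,$$
where $I_2$ collects the terms with $i\notin S$ and $z_j\le\delta$, and $I_1$ collects the others.

In $I_1$ we use \eqref{ADD} to sum over $\omega+(i,j)$ instead of $\omega$. With $\chi_i:=1_{\{n_i\ge2\text{ or }W_i>\delta\}}$, this gives
$$I_1=\E\Big[1_{\{n\ge2\}}\sum_{i\in S}\frac{v_in_i\chi_i}{x_i(n-1+\theta)}(Df)_{\sigma(i)}\Big].$$
Since $\sum_{i\in S}W_i(Df)_{\sigma(i)}^2\le|\nabla f|^2$, the Cauchy--Schwarz inequality yields
$$I_1^2\le P_t|\nabla f|^2(x)\;\E\Big[1_{\{n\ge2\}}\sum_{i\in S}\frac{v_i^2n_i^2\chi_i}{x_i^2(n-1+\theta)^2W_i}\Big].$$
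Under $\PP_\bn$, $W_i$ has the law ${\rm Beta}(n_i,n+\theta-n_i)$. If $n_i\ge2$, then $\E_\bn W_i^{-1}=(n-1+\theta)/(n_i-1)$. If $n_i=1$ and $n\ge2$, the density of $W_i$ is at most $n-1+\theta$. In both cases
$$\E_\bn[n_i\chi_i/W_i]\le(n-1+\theta)\max\{2,\log\delta^{-1}\}.$$
Moreover $\E[n_i\mid n]=nx_i$, and $n/(n-1+\theta)\le2$ for $n\ge2$. Hence
$$I_1^2\le2\max\{2,\log\delta^{-1}\}P_t|\nabla f|^2(x).$$

For $I_2$, note that $\beta_0=\theta$ and $|\sum_{i\notin S}v_i|\le1$. Weighting by $z_j$ with $j\notin\sigma(S)$ amounts to adding a block of size one, whose frequency has the law ${\rm Beta}(1,n+\theta)$. Thus
$$\E_\bn\sum_{j\notin\sigma(S)}z_j1_{\{z_j\le\delta\}}=\frac\theta{n+\theta}\big(1-(1-\delta)^{n+\theta}\big)\le\theta\delta.$$
By the Cauchy--Schwarz inequality, $I_2^2\le\theta^{-1}\bar\kappa(t)^2\delta\,P_t|\nabla f|^2(x)$. Now choose $\delta=(2+\bar\kappa(t))^{-2}$. Then \eqref{DUAL} and Lemma \ref{L2.3} give \eqref{G0}.

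For a decreasing function $c$, the constant in Lemma \ref{L3.1} satisfies $h\le2c(t/2)^2/t$. So \eqref{H0} follows from \eqref{G0}, after enlarging $c_1$.

(b) Let $t\le\frac12$ and $m=\lfloor1/t\rfloor$. Define
$$f:=\sum_\eta m^{\#\eta}q_\eta\in\F,$$
where $\eta$ runs over the partitions of $\{1,\dots,m\}$ and $\#\eta$ is the number of blocks. Clearly $f\ge1$. The difference $m-\#\eta$ is at most the number of pairs lying in a common block. By Jensen's inequality,
$$\log f\ge\Big(m-\binom m2\varphi_2\Big)\log m.$$
Since $P_t\varphi_2(\bo)=(1-\e^{-\lambda t})/\lambda\le t$, we get $P_t\log f(\bo)\ge\frac m2\log m$. On the other hand, \eqref{EP} gives
$$\mu(f)=\frac{(\theta m)_m}{(\theta)_m}\le\frac{(\lambda m)^m}{\theta\,(m-1)!}\le C^m$$
for a constant $C=C(\theta)$. As $\mu$ is invariant, there is a point $x$ with $P_tf(x)\le\mu(f)$. With $y=\bo$, this proves \eqref{LOW} for small $t$.

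(c) Since $\rho\le\pi$, \eqref{LOW} shows that the logarithm in \eqref{H0} cannot be replaced by $o(\log t^{-1})$. If this were possible in \eqref{G0}, then for each $\varepsilon>0$ and all small $t$, Lemma \ref{L3.1}(1) would apply with $c(s)^2=\varepsilon\log s^{-1}$. It would give \eqref{LH} with $h\le2\varepsilon t^{-1}\log(2/t)$, contradicting \eqref{LOW} for small $\varepsilon$. In particular, \eqref{G} fails. Finally, if \eqref{H} held for some $p>1$ and some finite $A$, then applying it to $f^{1/p}$ would give
$$P_t\log f(y)\le p\log P_tf^{1/p}(y)\le\log P_tf(x)+C/t,$$
which again contradicts \eqref{LOW}.
\end{proof}

\end{document}
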